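\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Corollary}[equation]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\bi}{\boldsymbol{i}}
\newcommand{\bj}{\boldsymbol{j}}
\newcommand{\bk}{\boldsymbol{k}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}

\begin{document}

\title[The dimension formula for RoCK blocks]{A short proof of the dimension formula for RoCK blocks of cyclotomic quiver Hecke superalgebras}
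\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kleshchev's formula for the dimensions of certain idempotent truncations of RoCK blocks of cyclotomic quiver Hecke superalgebras. These dimensions are values of the Shapovalov form on the basic representation of type $A_{2\ell}^{(2)}$. The Poincar\'e--Birkhoff--Witt theorem moves the computation to a tensor power of that representation, where it becomes a direct count.
\end{abstract}

\maketitle

\section{Introduction}

This paper reproves the dimension formula for RoCK blocks found by Kleshchev in \cite{K}. The substance of the formula is an evaluation of the Shapovalov form, and we carry out that evaluation using only textbook facts about affine Lie algebras.

We first fix the notation needed for the statement. Let $\ell\geq1$,
$$
I=\{0,1,\dots,\ell\},\qquad J=\{0,1,\dots,\ell-1\},
$$
and let $\g$ be the complex Kac--Moody algebra of type $A_{2\ell}^{(2)}$. It has Chevalley generators $e_i,f_i$ and simple roots $\al_i$ for $i\in I$, null-root $\de=2\al_0+\dots+2\al_{\ell-1}+\al_\ell$, invariant form $(\cdot|\cdot)$, and Weyl group $W$ with simple reflections $r_i$. Write $\al_i^\vee=2\al_i/(\al_i|\al_i)$ and $f_i^{(k)}=f_i^k/k!$. Let $V=V(\La_0)$ be the basic representation, with highest weight vector $v_+$ and Shapovalov form $(\cdot,\cdot)$ normalized by $(v_+,v_+)=1$. Given $w\in W$, choose a reduced decomposition $w=r_{i_t}\cdots r_{i_1}$ and put
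\begin{equation}\label{Evw}
v_w:=f_{i_t}^{(a_t)}\cdots f_{i_1}^{(a_1)}v_+,\qquad\text{where}\quad a_k:=(r_{i_{k-1}}\cdots r_{i_1}\La_0\mid\al_{i_k}^\vee).
\end{equation}

For $m\in\Z_{\geq0}$ and $j\in J$, the monomial
$$
f(m,j):=f_j^{(m)}\cdots f_1^{(m)}f_0^{(2m)}f_1^{(m)}\cdots f_j^{(m)}f_{j+1}^{(2m)}\cdots f_{\ell-1}^{(2m)}f_\ell^{(m)}
$$
has weight $-m\de$. If $\mu=(\mu_1,\dots,\mu_n)\in\Z_{\geq0}^n$ is a composition of $d$ and $\bj=(j_1,\dots,j_n)\in J^n$, we put
$$
f(\mu,\bj):=f(\mu_n,j_n)\cdots f(\mu_1,j_1),\qquad
|\mu,\bj|_{\ell-1}:=\sum_{r:\ j_r=\ell-1}\mu_r.
$$
With $\om_d:=(1^d)$, we also put
$$
f(\om_d):=\sum_{\bj\in J^d}f(\om_d,\bj)=\Big(\sum_{j\in J}f(1,j)\Big)^d.
$$

Let $w\in W$ and $d\in\Z_{\geq0}$. The element $\theta=\La_0-w\La_0+d\de$ is called \emph{RoCK} if
\begin{equation}\label{ERoCK}
(\theta\mid\al_0^\vee)\geq2d\qquad\text{and}\qquad(\theta\mid\al_i^\vee)\geq d-1\quad(1\leq i\leq\ell-1).
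\end{equation}
These inequalities express the Rouquier condition of \cite[\S4.1]{KL}. (In \cite{K} the second one is printed for $i=\ell$ as well. That is a misprint, since $(\theta|\de)=0$ would then force $d=0$. We assume only \eqref{ERoCK}, so both readings are covered.) The cyclotomic quiver Hecke superalgebra $R_\theta^{\La_0}$ contains idempotents $e(\mu,\bj)$ and $e(\om_d)$ corresponding to $f(\mu,\bj)v_w$ and $f(\om_d)v_w$; see \S\ref{SSDim}.

\vspace{2mm}
\noindent
{\bf Main Theorem} (Kleshchev \cite{K}){\bf .}
{\em
Suppose that $\theta=\La_0-w\La_0+d\de$ is RoCK. For every composition $\mu=(\mu_1,\dots,\mu_n)$ of $d$ and every $\bj\in J^n$,
\begin{align*}
\dim e(\mu,\bj)R_\theta^{\La_0}e(\om_d)&=(f(\mu,\bj)v_w,f(\om_d)v_w)\\
&=\binom{d}{\mu_1\,\cdots\,\mu_n}\,4^{d-|\mu,\bj|_{\ell-1}}\,3^{|\mu,\bj|_{\ell-1}}.
\end{align*}
}

As in \cite{K}, the first equality comes from the categorification theorem of Kang, Kashiwara and Oh; it holds for all $\theta$ and is explained in \S\ref{SSDim}. The second equality is Theorem~\ref{TMain}. To prove it, we note that \eqref{ERoCK} gives $f(\om_d)v_w=y^dv_w$ for a single element $y$ of the root space $\g_{-\de}$. The main observation, Proposition~\ref{PTensor}, is that
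$$
(uv_w,\,y^dv_w)=(u\cdot v_w^{\otimes d},\,(yv_w)^{\otimes d})
$$
for every $u$ of weight $-d\de$ in the algebra generated by the $f_i$. On the right, divided powers are simply shared out among the $d$ tensor factors, and the multinomial coefficient counts the ways of sharing that survive. The numbers $4$ and $3$ come from the case $d=1$.

The formula is used in \cite{KSchur} to describe RoCK blocks by generalized Schur algebras. Its proof in \cite{K}, the only earlier one known to us, specializes a $q$-deformed Fock space, applies a branching rule of Fayers, Kleshchev and Morotti \cite{FKM}, and then computes with Schur functions and Schur $P$-functions. That proof also expands $f(\mu,\bj)v_w$ in the basis of strict partitions. We bypass the expansion, and need none of these tools.

Several of our ingredients have precedents. Brundan and Kleshchev \cite{BK} used the Heisenberg subalgebra to compute Shapovalov determinants, and hence Cartan determinants of blocks. Webster \cite{W} describes RoCK blocks through the vanishing of weight spaces. Our ordering of root vectors is a coarse form of the convex orders of \cite{Beck,KL}. Proposition~\ref{PTensor} may be viewed as a numerical counterpart of the wreath products which occur in RoCK blocks \cite{Ev,KL}, and Lemma~\ref{LCount} should be compared with the study of Gelfand--Graev words in \cite[\S4.2]{KIS}. No result of these papers is used below.

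\section{Shapovalov forms and dimensions}

\subsection{Lie theoretic background}
The Dynkin diagram of $\g$ is the chain $0,1,\dots,\ell$, so $[f_i,f_k]=0$ for $|i-k|>1$. We normalize the invariant form by $(\al_0|\al_0)=2$. Then $(\al_i|\al_i)=4$ for $0<i<\ell$, $(\al_\ell|\al_\ell)=8$, and
$$
(\de|\al_i)=0\quad(i\in I),\qquad (w\La_0|\de)=(\La_0|\de)=2\quad(w\in W).
$$
The corresponding invariant form on $\g$ satisfies $(e_i|f_i)=2/(\al_i|\al_i)$.

Let $\n_-$ be the subalgebra of $\g$ generated by the $f_i$. Let $\si$ be the anti-automorphism of $U(\g)$ which exchanges $e_i$ with $f_i$ and fixes the Cartan subalgebra pointwise. A bilinear form on a module is \emph{contravariant} if $(a\xi,\eta)=(\xi,\si(a)\eta)$ for all Lie algebra elements $a$ and vectors $\xi,\eta$. The Shapovalov form on $V$ is contravariant, and so is the product form on $V^{\otimes d}$. Distinct weight spaces are orthogonal.

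The $e_i,f_i$ with $i\in J$ generate a subalgebra $\g_J\cong\mathfrak{so}_{2\ell+1}$. Let $Q_J^+$ be the set of \emph{non-zero} $\Z_{\geq0}$-linear combinations of the $\al_i$ with $i\in J$. Since $\g_J$ has finite type, $(\be|\be)>0$ for $\be\in Q_J^+$. Put $\eps_i:=\al_0+\dots+\al_{i-1}$ for $1\leq i\leq\ell$. We use three standard facts.

\begin{enumerate}
\item[(F1)] \cite[Theorem 5.6, Proposition 6.3]{Kac} The roots of $\g$ are the non-zero elements of $\Z\de$ and the elements
$$
\pm\eps_i+k\de,\qquad\pm\eps_i\pm\eps_j+k\de\ \ (i\neq j),\qquad\pm2\eps_i+(2k+1)\de,
$$
where $k\in\Z$. In particular, every root has the form $k\de$ or $k\de\pm\be$ with $\be\in Q_J^+$.
\item[(F2)] \cite[Theorem 2.2, Proposition 8.4]{Kac} The imaginary root spaces generate a Heisenberg algebra. In particular, for $a\in\g_{k\de}$ with $k\geq1$ and $b\in\g_{-\de}$, the element $[a,b]$ acts on $V$ as the scalar $(\La_0|\de)(a|b)=2(a|b)$, which is zero unless $k=1$.
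\item[(F3)] \cite[Proposition 11.4]{Kac} Every weight $\nu$ of $V$ satisfies $(\nu|\nu)\leq(\La_0|\La_0)$.
\end{enumerate}

\begin{Lemma}\label{LExt}
The exponents in \eqref{Evw} are non-negative, $v_w$ has weight $w\La_0$, and $(v_w,v_w)=1$.
\end{Lemma}
\begin{proof}
We use induction on $t$, the case $t=0$ being clear. Write $i=i_t$ and $w=r_iw'$. Then $(w')^{-1}\al_i$ is a positive root, so $w'\La_0+\al_i=w'(\La_0+(w')^{-1}\al_i)$ is not a weight of $V$. Hence $e_iv_{w'}=0$. By $\mathfrak{sl}_2$-theory, $a_t\geq0$ and $e_i^{(a_t)}f_i^{(a_t)}v_{w'}=v_{w'}$. Thus $v_w$ has weight $r_iw'\La_0$, and $(v_w,v_w)=(v_{w'},v_{w'})=1$.
\end{proof}

\subsection{Divided power idempotents}\label{SSDim}
This subsection deals with the first equality of the Main Theorem and is not needed for the second.

Let $R=R_\theta^{\La_0}$, over a field of characteristic different from $2$. It has orthogonal idempotents $e(\bi)$ labeled by the words $\bi=i_1\cdots i_h$ with $\al_{i_1}+\dots+\al_{i_h}=\theta$. The categorification theorem \cite[Theorem 8.14]{KKO} has the following numerical form (put $q=\pi=1$ in \cite[\S3]{HS}):
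\begin{equation}\label{EKKO}
\dim e(\bi)Re(\bk)=(f_{i_h}\cdots f_{i_1}v_+,\,f_{k_h}\cdots f_{k_1}v_+).
\end{equation}

Let $F=f_{k_s}^{(m_s)}\cdots f_{k_1}^{(m_1)}$ have weight $-\theta$, and let $\bk=k_1^{m_1}\cdots k_s^{m_s}$ be the underlying word. The $s$ groups of equal letters give homomorphisms to $e(\bk)Re(\bk)$ from nil-Hecke algebras of ranks $m_1,\dots,m_s$ (odd ones for the letter $0$). The \emph{divided power idempotent} $e[F]$ is the product of the images of their standard primitive idempotents. An ordinary or odd nil-Hecke algebra of rank $m$ is an algebra of $m!\times m!$ matrices, in which this idempotent is a diagonal matrix unit \cite{KhL,EKL}. So $e(\bk)$ is a sum of $m_1!\cdots m_s!$ orthogonal idempotents equivalent to $e[F]$. Dividing \eqref{EKKO} by the factorials gives
\begin{equation}\label{EDiv}
\dim e[F]\,R\,e[F']=(Fv_+,F'v_+).
\end{equation}

The idempotent $e(\mu,\bj)$ is $e[F]$ for $F=f(\mu,\bj)f_{i_t}^{(a_t)}\cdots f_{i_1}^{(a_1)}$, with the exponents of \eqref{Evw}. The $e(\om_d,\bj)$ with $\bj\in J^d$ have distinct underlying words, so they are orthogonal, and $e(\om_d)$ is their sum. Summing \eqref{EDiv} over these idempotents gives the first equality of the Main Theorem.

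\section{The elements $y_j$}

For $j\in J$, write $f(1,j)=g_jf_\ell$, where $g_j\in U(\g_J)$ is the monomial obtained by deleting the last factor. Define elements of $\g_{-\de}$ by
$$
y_j:=(\ad g_j)(f_\ell),\qquad y:=\sum_{j\in J}y_j.
$$
For $a,b\in\g$, put $\lan a,b\ran:=2(\si(a)|b)$. Since $(\cdot|\cdot)$ is invariant, this form is contravariant for the adjoint action.

\begin{Lemma}\label{LGram}
We have $\lan y_j,y\ran=4$ for $0\leq j<\ell-1$, and $\lan y_{\ell-1},y\ran=3$.
\end{Lemma}
\begin{proof}
Let $N$ be the natural $\g_J$-module, of highest weight $\eps_\ell$. It has a basis $x_\ell,\dots,x_0,\dots,x_{-\ell}$, orthonormal for a contravariant form, in which
$$
f_0x_1=\sqrt2\,x_0,\quad f_0x_0=\sqrt2\,x_{-1},\quad f_ix_{i+1}=x_i,\quad f_ix_{-i}=x_{-i-1}\quad(0<i<\ell),
$$
and all other $f_ix_k$ are zero.

Under the adjoint action of $\g_J$, the element $f_\ell$ is a highest weight vector of weight $-\al_\ell=2\eps_\ell-\de$. The module $L$ which it generates is finite dimensional by (F1), hence irreducible. So there is an embedding of $\g_J$-modules $\iota:L\to N\otimes N$ with $\iota(f_\ell)=x_\ell\otimes x_\ell$. A contravariant form on $L$ is determined by its value on the highest weight vector, and $\lan f_\ell,f_\ell\ran=2(e_\ell|f_\ell)=\frac12$. Therefore
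$$
\lan a,b\ran=\tfrac12(\iota(a),\iota(b))\qquad(a,b\in L).
$$

Put $\tau_i:=x_i\otimes x_{-i}+x_{-i}\otimes x_i$ for $i\in I$. We claim that $\iota(y_j)=\tau_j+\tau_{j+1}$. First, $f_{j+1}^{(2)}\cdots f_{\ell-1}^{(2)}$ takes $x_\ell\otimes x_\ell$ to $x_{j+1}\otimes x_{j+1}$. If $j=0$, it remains to apply $f_0^{(2)}$, which gives
$$
x_{-1}\otimes x_1+2x_0\otimes x_0+x_1\otimes x_{-1}=\tau_0+\tau_1.
$$
If $j>0$, we next apply $f_j$ and get $x_j\otimes x_{j+1}+x_{j+1}\otimes x_j$. The product $f_{j-1}\cdots f_1f_0^{(2)}f_1\cdots f_{j-1}$ takes $x_j$ to $x_{-j}$, and each of its factors kills $x_{j+1}$. So it produces $x_{-j}\otimes x_{j+1}+x_{j+1}\otimes x_{-j}$, which the final $f_j$ takes to $\tau_j+\tau_{j+1}$. This proves the claim.

Thus $\iota(y)=\tau_0+2\tau_1+\dots+2\tau_{\ell-1}+\tau_\ell$. The $\tau_i$ are orthogonal, with $(\tau_0,\tau_0)=4$ and $(\tau_i,\tau_i)=2$ for $i>0$. Hence $\frac12(\tau_i,\iota(y))$ equals $2$ for $i<\ell$ and $1$ for $i=\ell$. Adding the values for $i=j$ and $i=j+1$ proves the lemma.
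\end{proof}

\section{The Shapovalov form at a RoCK weight}

From now on $\theta=\La_0-w\La_0+d\de$ is RoCK, and we abbreviate
$$
\la:=w\La_0,\qquad v:=v_w.
$$
If $d=0$, the second equality of the Main Theorem just says that $(v,v)=1$. So we assume that $d\geq1$.

\subsection{Vanishing of weight spaces}
The RoCK condition enters only through the next lemma.

\begin{Lemma}\label{LZero}
Let $c\in\Z$.
\begin{enumerate}
\item[{\rm(i)}] If $c<0$, then $V_{\la-c\de}=0$.
\item[{\rm(ii)}] If $c<d$ and $\be\in Q_J^+$, then $V_{\la-c\de-\be}=0$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Since $(\la|\la)=(\La_0|\La_0)$, by (F3) it suffices to show that the weight $\nu$ in question satisfies $(\nu|\nu)>(\la|\la)$. In (i), the difference is $-4c>0$.

For (ii), the inequalities \eqref{ERoCK} say that $(\la|\al_0)\leq1-2d$ and $(\la|\al_i)\leq2-2d$ for $0<i<\ell$. As $2-2d\leq0$, it follows that $(\la|\be)\leq2-2d$. Hence
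\[
(\nu|\nu)-(\la|\la)=-4c-2(\la|\be)+(\be|\be)>4(d-1-c)\geq0.\qedhere
\]
\end{proof}

\begin{Corollary}\label{CAction}
The vector $v$ has the following properties.
\begin{enumerate}
\item[{\rm(i)}] For $j\in J$ we have $f_jv=0$ and $f(1,j)v=y_jv$. Moreover, $f(\om_d)v=y^dv$.
\item[{\rm(ii)}] For $a\in\g_{-k\de}$ with $k\geq1$, we have $\si(a)v=0$ and
$$
\si(a)y^cv=c\,\lan a,y\ran\,y^{c-1}v\qquad(c\geq1).
$$
In particular, $(av,yv)=\lan a,y\ran$. This scalar is zero unless $k=1$.
\end{enumerate}
\end{Corollary}
\begin{proof}
(i) Let $\xi\in V_{\la-c\de}$ with $0\leq c<d$. For $i\in J$, Lemma~\ref{LZero}(ii) gives $f_i\xi=0$, and so $f_ia\xi=[f_i,a]\xi$ for all $a\in\g$. Applying this repeatedly, starting with $a=f_\ell$, we get $f(1,j)\xi=y_j\xi$. Now take $\xi=v,yv,\dots,y^{d-1}v$ in turn.

(ii) We have $\si(a)v=0$ by Lemma~\ref{LZero}(i), and $[\si(a),y]$ acts on $V$ as the scalar $\lan a,y\ran$ by (F2). The formula follows by moving $\si(a)$ to the right.
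\end{proof}

\subsection{Passing to $V^{\otimes d}$}
We let $U(\g)$ act on $V^{\otimes d}$ in the usual way.

\begin{Proposition}\label{PTensor}
If $u\in U(\n_-)$ has weight $-d\de$, then
$$
(uv,\,y^dv)=(u\cdot v^{\otimes d},\,(yv)^{\otimes d}).
$$
\end{Proposition}
\begin{proof}
Choose a basis of $\n_-$ consisting of root vectors. Call a basis vector \emph{raising} if its weight is $\be-k\de$ with $\be\in Q_J^+$; as this is a negative root, $k\geq1$. Order the basis so that the raising vectors come first. By the Poincar\'e--Birkhoff--Witt theorem, we may assume that $u=z_1\cdots z_m$ is an ordered monomial in this basis.

Suppose that $z_1$ is raising, of weight $\be-k\de$. By Lemma~\ref{LZero}(ii),
$$
\si(z_1)y^dv\in V_{\la-(d-k)\de-\be}=0\qquad\text{and}\qquad\si(z_1)yv\in V_{\la-(1-k)\de-\be}=0.
$$
So $\si(z_1)$ kills both $y^dv$ and $(yv)^{\otimes d}$, and both sides vanish by contravariance.

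Otherwise no $z_s$ is raising. By (F1), the weight of $z_s$ is then $-k_s\de-\be_s$ with $\be_s\in Q_J^+\cup\{0\}$. These weights add up to $-d\de$, and $\de,\al_0,\dots,\al_{\ell-1}$ are linearly independent. So all $\be_s$ are zero, all $k_s$ are positive, and $k_1+\dots+k_m=d$.

By Corollary~\ref{CAction}(ii), $\si(z_s)$ acts on the vectors $y^cv$ as $\lan z_s,y\ran$ times differentiation with respect to $y$. If some $k_s>1$, this scalar is zero, so $\si(u)$ kills both $y^dv$ and $(yv)^{\otimes d}$. If all $k_s=1$, then $m=d$, and with $C:=\prod_s\lan z_s,y\ran$ we have
$$
\si(u)\,y^dv=d!\,C\,v\qquad\text{and}\qquad\si(u)\cdot(yv)^{\otimes d}=d!\,C\,v^{\otimes d}.
$$
In the second formula, $d!$ counts the orders in which the $d$ factors $yv$ can be differentiated. Both sides of the proposition therefore equal $d!\,C$.
\end{proof}

\subsection{Computation in $V^{\otimes d}$}
Fix a composition $\mu=(\mu_1,\dots,\mu_n)$ of $d$ and a tuple $\bj\in J^n$.

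\begin{Lemma}\label{LCount}
We have
$$
(f(\mu,\bj)\cdot v^{\otimes d},\,(yv)^{\otimes d})=\binom{d}{\mu_1\,\cdots\,\mu_n}\prod_{r=1}^n(f(1,j_r)v,yv)^{\mu_r}.
$$
\end{Lemma}
\begin{proof}
The divided power $f_i^{(k)}$ acts on $V^{\otimes d}$ as
$$
\sum_{k_1+\dots+k_d=k}f_i^{(k_1)}\otimes\dots\otimes f_i^{(k_d)}.
$$
Hence $f(\mu,\bj)\cdot v^{\otimes d}$ is a sum of terms $u_1v\otimes\dots\otimes u_dv$, one for each way of sharing every exponent in $f(\mu,\bj)$ among the positions $1,\dots,d$. We regard $f_i^{(k)}$ as consisting of $k$ letters $f_i$.

Consider a term which is not orthogonal to $(yv)^{\otimes d}$. Then each $u_s$ has weight $-\de$ and $u_sv\neq0$. So $u_s$ has $2\ell+1$ letters, exactly one of which is $f_\ell$. This is its rightmost letter, because $f_iv=0$ for $i\in J$. Let $S_r$ be the set of positions which receive their letter $f_\ell$ from the factor $f(\mu_r,j_r)$. Then
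\begin{equation}\label{ESets}
\{1,\dots,d\}=S_1\sqcup\dots\sqcup S_n,\qquad|S_r|=\mu_r.
\end{equation}

We show by induction on $r$ that the positions in $S_r$ receive all the letters of $f(\mu_r,j_r)$ and no others. By the inductive hypothesis, $f(\mu_r,j_r)$ gives nothing to $S_{r'}$ for $r'<r$. It gives nothing to $S_{r'}$ for $r'>r$ either, since such a letter would stand to the right of $f_\ell$. So its $(2\ell+1)\mu_r$ letters all go to the $\mu_r$ positions in $S_r$, and they fill these positions.

Now let $s\in S_r$ and $j=j_r$. As $u_s$ has weight $-\de$, we have
$$
u_s=f_j^{(2-b_j)}\cdots f_1^{(2-b_1)}f_0^{(2)}f_1^{(b_1)}\cdots f_j^{(b_j)}f_{j+1}^{(2)}\cdots f_{\ell-1}^{(2)}f_\ell
$$
for some $b_i=b_i(s)\in\{0,1,2\}$, and $\sum_{s\in S_r}b_i(s)=\mu_r$ for $1\leq i\leq j$. If $b_i=0$, then $f_0^{(2)}f_1^{(b_1)}\cdots f_{i-1}^{(b_{i-1})}$ commutes with everything to its right and kills $v$, contrary to $u_sv\neq0$. So $b_i(s)\geq1$ for all $s\in S_r$. Since $|S_r|=\mu_r$, every $b_i(s)$ equals $1$, and $u_s=f(1,j_r)$.

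Thus the term is determined by the decomposition \eqref{ESets}. Conversely, each such decomposition gives exactly one term of this form, and its inner product with $(yv)^{\otimes d}$ is $\prod_r(f(1,j_r)v,yv)^{\mu_r}$. The number of decompositions is $\binom{d}{\mu_1\,\cdots\,\mu_n}$.
\end{proof}

We can now complete the proof of the Main Theorem.

\begin{Theorem}\label{TMain}
We have
$$
(f(\mu,\bj)v_w,f(\om_d)v_w)=\binom{d}{\mu_1\,\cdots\,\mu_n}\,4^{d-|\mu,\bj|_{\ell-1}}\,3^{|\mu,\bj|_{\ell-1}}.
$$
\end{Theorem}
\begin{proof}
By Corollary~\ref{CAction}, $f(\om_d)v=y^dv$ and $(f(1,j)v,yv)=\lan y_j,y\ran$. So Proposition~\ref{PTensor} and Lemma~\ref{LCount} give
$$
(f(\mu,\bj)v,f(\om_d)v)=(f(\mu,\bj)\cdot v^{\otimes d},(yv)^{\otimes d})=\binom{d}{\mu_1\,\cdots\,\mu_n}\prod_{r=1}^n\lan y_{j_r},y\ran^{\mu_r}.
$$
By Lemma~\ref{LGram}, $\lan y_{j_r},y\ran$ is $3$ if $j_r=\ell-1$ and $4$ otherwise.
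\end{proof}

\end{document}
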